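# The dimension of the feasible region of pattern densities in Latin squares and hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The feasible region of a family of patterns is the set of all limits of their density vectors in large structures. Erdős, Lovász and Spencer found its dimension for graphs, and the dimension has recently been found for permutations and for tournaments. We determine it for Latin squares, and more generally for Latin hypercubes of every dimension, for patterns of every size. The answer is given by an explicit generating function. For example, the 24 densities of $2\times2$ patterns in large Latin squares have exactly 17 degrees of freedom, and the 720 densities of $2\times3$ patterns have exactly 597.

## 1 Introduction

The densities of small substructures of a large combinatorial structure cannot be chosen freely. The set of their possible limits is called the *feasible region*, and its dimension is the number of independent parameters among the densities. Erdős, Lovász and Spencer [4] proved in 1979 that, for graphs with at most $k$ vertices, the dimension is the number of non-trivial connected graphs with at most $k$ vertices. For permutations, Glebov et al. [7] gave a lower bound. Borga and Penaguiao [1] conjectured that the dimension is the number of non-trivial Lyndon permutations of order at most $k$, and Garbe, Král', Malekshahian and Penaguiao [6] proved this. Král', Lamaison, Prorok and Shu [9] settled the case of tournaments.

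In this paper we treat Latin squares. Their pattern densities and limits were introduced by Garbe, Hancock, Hladký and Sharifzadeh [5], and Cooper, Král', Lamaison and Mohr [3] showed that $2\times3$ patterns characterize quasirandomness. To our knowledge, the dimension of the feasible region has not been determined in this setting. One difficulty is that the Latin property creates linear identities between densities of patterns of the same size. Another is that Latin squares, unlike permutations, cannot be assembled as direct sums of prescribed small blocks.

We work in arbitrary dimension. A *Latin hypercube* of dimension $d$ and order $n$ is a map $L:[n]^d\to[n]$ that is a bijection on every axis-parallel line. These are the $d$-dimensional permutations of Linial and Luria [11]. The cases $d=1$ and $d=2$ are permutations and Latin squares.

Let $k=(k_1,\dots,k_d)$ be a vector of positive integers and let $K=k_1\cdots k_d$. A *$k$-pattern* is a bijection $A:[k_1]\times\dots\times[k_d]\to[K]$. Its *density* $p(A,L)$ is the probability that the entries of a uniformly random $k_1\times\dots\times k_d$ subarray of $L$ are in the same relative order as those of $A$. The feasible region $\mathcal F_k\subseteq\mathbb R^{K!}$ consists of all limits of the vectors $(p(A,L))_A$ along sequences of Latin hypercubes whose orders tend to infinity.

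For $a=(a_1,\dots,a_d)$ and $J\subseteq[d]$, write $|a|=\sum_i a_i$ and $a_J=\prod_{i\in J}a_i$. Define a power series in $x=(x_1,\dots,x_d)$ and $z$ by

$$
H(x,z)=\sum_{a\in\mathbb N_0^d}\frac{a_{[d]}!\;x^a}{\bigl(1-z+a_{[d]}-\prod_{i}(a_i-x_i)\bigr)^{a_{[d]}+1}}\prod_{\emptyset\ne J\subseteq[d]}(1-x_J)^{(-1)^{|J|}a_{[d]\setminus J}}. \tag{1}
$$

For Latin squares, with $x,y$ in place of $x_1,x_2$, this is

$$
H=(1-xy)\sum_{a,b\ge0}\frac{(ab)!\;x^ay^b}{(1-x)^b(1-y)^a(1-z+bx+ay-xy)^{ab+1}}. \tag{2}
$$

Since $H$ has constant term one, there are unique numbers $\gamma(r,c)$, indexed by the non-zero pairs $(r,c)\in\mathbb N_0^d\times\mathbb N_0$, such that

$$
H(x,z)=\prod_{(r,c)}(1-x^rz^c)^{-\gamma(r,c)}. \tag{3}
$$

Call $(r,c)$ *admissible* if $r_i\le k_i$ for all $i$ and $|r|+c\le|k|$. Set

$$
N_k=\sum_{(r,c)\ne0\ \text{admissible}}\gamma(r,c)\;-\;(d+1).
$$

**Theorem 1.** *For every $d$ and $k$, the feasible region $\mathcal F_k$ has dimension $N_k$. More precisely, there are a linear map $\lambda:\mathbb R^{K!}\to\mathbb R^{N_k}$ and a polynomial map $\Phi:\mathbb R^{N_k}\to\mathbb R^{K!}$ such that $\Phi\circ\lambda$ is the identity on $\mathcal F_k$ and $\lambda(\mathcal F_k)$ contains an open ball. The ball can be found arbitrarily close to the image of the quasirandom point $(1/K!,\dots,1/K!)$.*

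For $d=1$ we have $H(x,x)=(1-x)^{-1}\sum_a a!\,x^a$, and the formula reduces to the known one from [6]. For $d\ge2$ we obtain the following.

**Corollary 2.**

*a) For Latin squares, $N_{(1,\ell)}=\ell!-1-\binom{\ell-1}2$, $N_{(2,2)}=17$ and $N_{(2,3)}=597$.*

*b) If $d\ge2$ and $\mu=\min_ik_i\ge2$, then $\bigl(1-\frac1{(\mu-1)!}\bigr)K!\le N_k<K!$.*

In Section 2 we replace patterns by more flexible objects called diagrams, and record the identities that their densities satisfy. In Section 3 we show that the leading terms of these identities define a polynomial algebra with Hilbert series $H$. In Section 4 we perturb the quasirandom hypercube to show that there are no further identities, and we deduce Theorem 1 and Corollary 2.

## 2 Preliminaries

This section introduces diagrams and relates their densities to those of patterns. The dimension $d$ is fixed throughout.

A *skeleton* $G$ consists of disjoint finite sets $V_1,\dots,V_d$ of *vertices*, a set $E\subseteq V_1\times\dots\times V_d$ of *cells*, and a finite set $Z$ of *markers*. The vertices in $V_i$ have *direction* $i$, and the vertices of a cell $e$ are denoted by $e_1,\dots,e_d$. Isomorphisms of skeletons preserve directions. A vertex is *isolated* if it lies in no cell and *pendant* if it lies in exactly one. Put $V_0=E\sqcup Z$ and $S=V_0\sqcup V_1\sqcup\dots\sqcup V_d$. The cells and the pendant vertices are called *slack* elements, and they form a set $T\subseteq S$.

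An *ordering* of $S$ is a choice of a linear order on each of $V_0,\dots,V_d$. A *diagram* is an isomorphism class of skeletons with an ordering. Its *type* is $(r,c,m)$, where $r_i=|V_i|$, $c=|Z|$ and $m=|E|$. It is *admissible* if $(r,c)$ is.

Let $\mathcal D$ be the space of formal real linear combinations of diagrams, and let $F(S)$ be the space of real functions on the orderings of $S$. For $g\in F(S)$, write
$$[G,g]=\sum_o g(o)\,(G,o)\in\mathcal D.$$
We say that $g$ *ignores* $s\in S$ if it depends only on the ordering induced on $S\setminus\{s\}$. As in Razborov's flag algebras [14], we multiply by taking disjoint unions:
$$[G,g]\cdot[G',g']=[G\sqcup G',\,g\otimes g'].$$
Here $g\otimes g'$ multiplies the values of $g$ and $g'$ on the two induced orderings. Thus the product of two diagrams is the sum of all their shuffles, and $\mathcal D$ is a commutative algebra graded by type. We write $\rho_i$ for the diagram consisting of one isolated vertex of direction $i$, and $\zeta$ for the diagram consisting of one marker.

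Let $L$ be a Latin hypercube of order $n$. Assign independent uniform values $u_s\in[n]$ to the vertices and markers of a diagram $D$, and give each cell $e$ the value $u_e=L(u_{e_1},\dots,u_{e_d})$. The *density* $t(D,L)$ is the probability that the values increase strictly along all $d+1$ orders of $D$. We extend $t(\cdot,L)$ linearly. Note that $t(\rho_i,L)=t(\zeta,L)=1$.

Two distinct elements of the same set $V_i$ receive equal values with probability $1/n$. For two cells, this follows by exposing last a vertex that belongs to only one of them. Consequently,

$$
t(XY,L)=t(X,L)\,t(Y,L)+O(1/n)\qquad\text{for }X,Y\in\mathcal D. \tag{4}
$$

We write $X\approx Y$ if $t(X,L)=t(Y,L)+O(1/n)$ uniformly in $L$.

**Lemma 3.** *Suppose that $g$ ignores a slack element $s$ of $G$. If $s$ is a cell, obtain $G'$ by deleting this cell and keeping its vertices. If $s$ is a pendant vertex, obtain $G'$ by deleting $s$ and replacing its cell by a marker. Then $[G,g]\approx[G',g]$. The skeleton $G'$ has one cell fewer than $G$, and it is admissible whenever $G$ is.*

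*Proof.* We may disregard ties. The first case is then immediate. In the second case, $u_s$ affects the value of $g$ only through the unique cell $e$ containing $s$. By the Latin property, $u_e$ is uniform given the values of all vertices and markers other than $s$, so $e$ behaves as a marker. Neither operation increases any $r_i$ or changes $|r|+c$. ∎

Each $k$-pattern $A$ defines an admissible diagram $D_A$ of type $(k,0,K)$, and
$$p(A,L)=k_1!\cdots k_d!\;t(D_A,L)+O(1/n).$$
Conversely, patterns determine all admissible diagrams.

**Lemma 4.** *For every admissible diagram $D$, there is a linear combination $X$ of the diagrams $D_A$ with $D\approx X$.*

*Proof.* If $D$ has no cells, its density is a constant up to $O(1/n)$, and we use $\sum_Ap(A,L)=1+O(1/n)$.

Suppose that $D$ has a cell $e$ and a marker. By admissibility, $r_i<k_i$ for some $i$. Add a new vertex $v$ of direction $i$, and replace the marker by the cell obtained from $e$ by changing $e_i$ to $v$. By Lemma 3, $D$ is equivalent to the sum of the resulting diagrams over all positions of $v$. These are admissible and have one marker fewer.

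We may therefore assume that $D$ has no markers. Enlarge each $V_i$ to size $k_i$ and add all missing cells. Up to ties, $t(D,L)$ is the sum of the densities of all extensions of the ordering of $D$ to this skeleton. Each extension is some $D_A$. ∎

## 3 The reduced algebra of diagrams

We now study the algebra obtained by setting the left-hand sides of the identities in Lemma 3 to zero. We first show that it is free, and then compute its Hilbert series.

For a skeleton $G$, let $R(G)\subseteq F(S)$ be spanned by the functions that ignore some slack element. Let $\mathcal I\subseteq\mathcal D$ be spanned by all $[G,g]$ with $g\in R(G)$. If $g$ ignores $s$, then so does $g\otimes g'$. Hence $\mathcal I$ is an ideal, and it is homogeneous with respect to type. Put $\mathcal A=\mathcal D/\mathcal I$.

Averaging $g$ over $\operatorname{Aut}G$ does not change $[G,g]$ and preserves $R(G)$. The map $g\mapsto[G,g]$ is injective on invariant functions. Therefore

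$$
\mathcal A\cong\bigoplus_G\bigl(F(S)/R(G)\bigr)^{\operatorname{Aut}G}, \tag{5}
$$

where $G$ ranges over isomorphism classes of skeletons.

We use the Hopf–Leray theorem (see [12, Section 7] or [2, Section 3.8]): *a connected graded commutative bialgebra over $\mathbb R$ is a polynomial algebra on homogeneous generators.* Freeness of Hopf algebras of patterns was studied by Vargas [16] and Penaguiao [13].

**Lemma 5.** *There are diagrams $D_1,D_2,\dots$, each with at least one cell, such that $\mathcal A$ is the polynomial algebra freely generated by $\rho_1,\dots,\rho_d,\zeta,D_1,D_2,\dots$.*

*Proof.* A *cut* of a diagram $D$ is a partition $S=S'\sqcup S''$ such that every cell is in the same part as its vertices and $S'$ precedes $S''$ in each order. Let $\Delta D$ be the sum of $D|_{S'}\otimes D|_{S''}$ over all cuts. This coproduct is coassociative, and its counit is the coefficient of the empty diagram. Choosing a shuffle of two diagrams and a cut of it amounts to choosing a cut of each diagram, a shuffle of the first parts and a shuffle of the second parts. So $\Delta$ is multiplicative. Graded by $|r|+c$, the algebra $\mathcal D$ is thus a connected commutative bialgebra with finite-dimensional components.

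The ideal $\mathcal I$ is spanned by the sums $X$ of all extensions of a fixed ordering of $S\setminus\{s\}$, where $s$ is slack. Fix a partition $S'\sqcup S''$. Either it is a cut of none of these extensions, or it is a cut of exactly one extension for each position of $s$ within its own part. Hence $\Delta X\in\mathcal I\otimes\mathcal D+\mathcal D\otimes\mathcal I$. The counit vanishes on $\mathcal I$, so $\mathcal A$ is a bialgebra, and therefore a polynomial algebra.

Let $\mathcal A_+$ be its part of positive degree. Any diagrams that form a basis of $\mathcal A_+/\mathcal A_+^2$ are free generators. Every diagram without cells is a multiple of a monomial in $\rho_1,\dots,\rho_d,\zeta$, and these $d+1$ elements are linearly independent in $\mathcal A$ and have degree one. So they are precisely the generators without cells. ∎

The next lemma tests membership in $R(G)$ by integration, in the manner of Hoeffding's decomposition [8]. We regard $g\in F(S)$ as a function defined almost everywhere on $[0,1]^S$, through the relative order of the coordinates. A *dyadic* function is a step function on $[0,1]$ with dyadic breakpoints. Lemmas 6 and 7 hold for any finite set $S=V_0\sqcup\dots\sqcup V_d$ and any $T\subseteq S$.

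**Lemma 6.** *Let $Y\subseteq S\setminus T$, and let $g\in F(S)$ be invariant under permutations of each set $Y\cap V_i$. Suppose that*
$$\int_{[0,1]^S}g(u)\prod_{s\in S\setminus Y}f_s(u_s)\,du=0$$
*for all dyadic functions $f_s$ such that $\int f_s=0$ for $s\in T$. Then $g$ is a sum of functions each of which ignores an element of $T$.*

*Proof.* For $h\in F(S)$ with the same invariance, let $\bar h$ be its integral over the coordinates in $Y$. Fix an ordering of $S\setminus Y$. For each $i$, the coordinates in $V_i\setminus Y$ cut $[0,1]$ into gaps. On the region with this ordering, $\bar h$ is a polynomial in the gap lengths, homogeneous of degree $|Y\cap V_i|$ in the $i$-th group. Its coefficients are positive multiples of the values of $h$. Such a polynomial vanishes on a product of open simplices only if it is zero. So $\bar h=0$ implies $h=0$.

Take distinct numbers $u_s$ for $s\notin Y$ and $u'_s$ for $s\in T$, all in $(0,1)$. Let $f_s$ approximate the unit mass at $u_s$ if $s\notin T$, and the difference of the unit masses at $u_s$ and $u'_s$ if $s\in T$. Since $\bar g$ is continuous away from ties, we get
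$$\sum_{B\subseteq T}(-1)^{|B|}\,\bar g(u^B)=0,$$
where $u^B$ has $u'_s$ in place of $u_s$ for $s\in B$.

Enumerate $T$ as $s_1,s_2,\dots$, put $u'_{s_j}=j\varepsilon$, and let $\varepsilon\to0$. Then $\bar g(u^B)$ tends to $\overline{g^B}(u)$, where $g^B$ evaluates $g$ after moving the elements of $B$ to the front of their orders, arranged according to the enumeration. Each $g^B$ has the same invariance as $g$. The first paragraph now gives $\sum_B(-1)^{|B|}g^B=0$. Since $g^\emptyset=g$ and $g^B$ ignores the elements of $B$, the lemma follows. ∎

For $P\subseteq T$, view $F(S\setminus P)$ as a subspace of $F(S)$, and set
$$Q_P=F(S\setminus P)\Big/\sum_{s\in T\setminus P}F\bigl(S\setminus(P\cup\{s\})\bigr).$$
For a skeleton, $Q_\emptyset=F(S)/R(G)$. When there is a single order and $T=S$, the following character is the known one from the complex of injective words, and its degree is a derangement number; see [15].

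**Lemma 7.** *Let $\sigma$ be a permutation of $S$ that preserves $T$ and each $V_i$. Then*
$$\operatorname{tr}(\sigma\mid Q_\emptyset)=\sum_{P\subseteq T,\ \sigma P=P}(-1)^{|P|}\operatorname{sgn}(\sigma|_P)\cdot\#\{\text{orderings of }S\setminus P\text{ fixed by }\sigma\}.$$

*Proof.* Let $F^j$ be the sum of the spaces $F(S\setminus P)$ over $P\subseteq T$ with $|P|=j$. We claim that the natural surjection $\bigoplus_{|P|=j}Q_P\to F^j/F^{j+1}$ is injective.

Suppose that $\sum_{|P|=j}g_P\in F^{j+1}$ with $g_P\in F(S\setminus P)$, and fix $P_0$ of size $j$. Integrate against $\prod_{s\notin P_0}f_s(u_s)$, where $\int f_s=0$ for $s\in T\setminus P_0$. This annihilates $F(S\setminus P)$ unless $P\subseteq P_0$. Hence it annihilates $F^{j+1}$ and all $g_P$ with $P\ne P_0$, and therefore also $g_{P_0}$. Lemma 6, applied to $S\setminus P_0$ with $Y=\emptyset$, shows that $g_{P_0}$ is zero in $Q_{P_0}$. This proves the claim.

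Applying the claim to $S\setminus P$ for each $\sigma$-invariant $P\subseteq T$ gives
$$\operatorname{tr}\bigl(\sigma\mid F(S\setminus P)\bigr)=\sum_{P\subseteq P'\subseteq T,\ \sigma P'=P'}\operatorname{tr}(\sigma\mid Q_{P'}).$$
The left-hand side counts the orderings fixed by $\sigma$. We invert these relations by inclusion–exclusion over the cycles of $\sigma|_T$. The sign attached to $P$ is $-1$ raised to the number of cycles of $\sigma|_P$, which equals $(-1)^{|P|}\operatorname{sgn}(\sigma|_P)$. ∎

**Lemma 8.** *The Hilbert series of $\mathcal A$ with respect to $(r,c)$ is $H(x,z)$. Consequently, exactly $N_k$ of the diagrams $D_1,D_2,\dots$ are admissible.*

*Proof.* A *partial diagram* is a skeleton together with a set $P\subseteq T$ of *loose* elements and an ordering of $S\setminus P$. Call it *even* if each of its automorphisms induces an even permutation of $P$. The dimension of a summand in (5) is the average of the traces in Lemma 7 over $\operatorname{Aut}G$. Group the terms by the orbit of the pair formed by $P$ and the ordering. The average of $\operatorname{sgn}(\sigma|_P)$ over a stabilizer is one for even partial diagrams and zero otherwise. So the Hilbert series is the sum of $(-1)^{|P|}x^rz^c$ over isomorphism classes of even partial diagrams.

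Fix the numbers $a_1,\dots,a_d$ of ordered vertices in each direction. For a cell $e$, let $J(e)$ be the set of directions in which its vertex is loose. Every loose vertex belongs to exactly one cell. Automorphisms fix all ordered elements, so they can only permute loose cells that have the same non-empty set $J(e)$ and the same ordered vertices. The sum factors into three parts.

*Cells with $J(e)=\emptyset$.* Each of the $a_{[d]}$ tuples of ordered vertices is a non-cell, a loose cell or an ordered cell. Switching between the first two options changes the sign and preserves the monomial and evenness. These terms cancel, so we may assume that all $a_{[d]}$ tuples are ordered cells.

*Loose cells with $J(e)=J\ne\emptyset$.* There are $a_{[d]\setminus J}$ choices of the ordered vertices of such a cell. The cell and its loose vertices have weight $(-1)^{|J|+1}x_J$. Exchanging two cells with the same choice induces $|J|+1$ transpositions of $P$. Hence a choice can be used any number of times if $|J|$ is odd, and at most once if $|J|$ is even. It contributes the factor $(1-x_J)^{-1}$ or $1-x_J$, respectively. This gives the product in (1).

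*The order on $V_0\setminus P$.* This is a word containing each of the $a_{[d]}$ cells from the first part once. Every other letter is a marker or an ordered cell with $J(e)\neq\emptyset$. The total weight of the possibilities for such a letter is
$$y=z+\sum_{J\ne\emptyset}(-1)^{|J|}x_J\,a_{[d]\setminus J}=z+\prod_i(a_i-x_i)-a_{[d]}.$$
The words therefore contribute
$$\sum_{j\ge0}\frac{(a_{[d]}+j)!}{j!}\,y^j=\frac{a_{[d]}!}{(1-y)^{a_{[d]}+1}}.$$

Multiplying by $x^a$ and summing over $a$ gives (1). By Lemma 5 and (3), $\gamma(r,c)$ is the number of free generators of degree $(r,c)$. The $d+1$ generators without cells are admissible, and the second statement follows. ∎

## 4 Perturbing the quasirandom hypercube

It remains to show that the densities of $D_1,D_2,\dots$ can be varied independently. We first realize every small step perturbation of the quasirandom limit by Latin hypercubes. We then show that these perturbations detect every non-zero homogeneous element of $\mathcal A$.

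For a power of two $q\ge2$, let $\mathcal U_q$ be the space of functions on $[0,1]^{d+1}$ that are constant on the boxes of the grid of mesh $1/q$ and have zero integral on each axis-parallel line. These spaces are nested, and we write $\mathcal U$ for their union. For a bounded measurable function $M$ on $[0,1]^{d+1}$, define
$$t([G,g],M)=\int_{[0,1]^S}g(u)\prod_{e\in E}M(u_e,u_{e_1},\dots,u_{e_d})\,du.$$
The map $t(\cdot,M)$ is an algebra homomorphism that sends $\rho_i$ and $\zeta$ to one. If $U\in\mathcal U$, then $t(\cdot,U)$ vanishes on $\mathcal I$, because the variable of a slack element occurs in exactly one factor $U$.

The switches in the next proof are higher-dimensional versions of the $2\times2$ perturbations of the uniform permuton used by Kurečka [10]. We will also use his method of passing from independent gradients to prescribed densities by the Implicit Function Theorem. For $d=2$, the next lemma also follows from the approximation theorem of [5].

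**Lemma 9.** *For each $q$, all sufficiently small $U\in\mathcal U_q$ have the following property. There is a sequence of Latin hypercubes $L$, with orders tending to infinity, such that $t(D,L)\to t(D,1+U)$ for every diagram $D$.*

*Proof.* For a Latin hypercube $\Lambda$ of order $q$, let $M_\Lambda$ equal $q$ on the boxes indexed by $(\Lambda(\omega),\omega)$ for $\omega\in[q]^d$, and zero elsewhere. Then $M_\Lambda-1\in\mathcal U_q$, and the average of $M_\Lambda$ over all $\Lambda$ is $1$.

We claim that the differences $M_\Lambda-M_{\Lambda'}$ span $\mathcal U_q$. This space is spanned by the tensor products of $d+1$ functions of the form $\mathbf 1_I-\mathbf 1_{I'}$, where $I$ and $I'$ are distinct grid intervals. Identify $[q]$ with an elementary abelian $2$-group, let $\Lambda(\omega)=\sum_i\omega_i$, and fix an element $h\ne0$. Exchanging the symbols $0$ and $h$ on $\{0,h\}^d$ gives a Latin hypercube $\Lambda'$, and $M_\Lambda-M_{\Lambda'}$ is $q$ times one of these tensor products. Permuting indices and symbols gives all the others. It follows that for small $U$ there is a probability distribution $\theta$ with $1+U=\sum_\Lambda\theta_\Lambda M_\Lambda$.

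Order $[q]\times\mathbb Z_n\times\mathbb Z_n$ lexicographically. For each $\tau\in\mathbb Z_n^d$, choose $\Lambda_\tau$ according to $\theta$ and $\eta_\tau\in\mathbb Z_n$ uniformly, all independently. Set
$$L\bigl((\omega_i,\xi_i,\tau_i)_{i\in[d]}\bigr)=\Bigl(\Lambda_\tau(\omega),\ \eta_\tau+\sum_i\xi_i,\ \sum_i\tau_i\Bigr).$$
On a line of direction $i$, the symbol determines first $\tau_i$ and then $\xi_i$ and $\omega_i$. So $L$ is a Latin hypercube of order $qn^2$.

Sample the vertices of a diagram $D$. With probability $1-O(1/n)$, distinct cells have distinct vectors $\tau$. Conditionally on such a sample, the first two components of the values of the cells are all independent. The first has the distribution prescribed by $1+U$, and the second is uniform. The first two components decide all comparisons with probability $1-O(1/n)$. Hence $\mathbb E\,t(D,L)=t(D,1+U)+O(1/n)$.

Applying this to $D\cdot D$ and using (4), we see that $t(D,L)$ has variance $O(1/n)$. Chebyshev's inequality and a diagonal choice give the required sequence. ∎

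**Lemma 10.** *Let $X\in\mathcal D$ be homogeneous with respect to type. If $t(X,U)=0$ for all $U\in\mathcal U$, then $X\in\mathcal I$.*

*Proof.* Write $X=\sum_G[G,g_G]$, where the skeletons are pairwise non-isomorphic and each $g_G$ is invariant under $\operatorname{Aut}G$. Discard the terms with $g_G\in R(G)$, which does not change $t(X,U)$. Suppose that some terms remain, and choose among them a skeleton $G$ with the fewest non-isolated vertices. Let $Y$ consist of its isolated vertices and markers. Fix dyadic functions $f_s$ for $s\in S\setminus Y$, with $\int f_s=0$ for $s\in T$. We will show that

$$
\int g_G(u)\prod_{s\notin Y}f_s(u_s)\,du=0. \tag{6}
$$

Lemma 6 then gives $g_G\in R(G)$, a contradiction.

The *star* of a vertex is the set of cells containing it. For each non-isolated vertex $v$ and each cell $e$ in its star, choose a $1$-periodic dyadic function $\chi_{v,e}$ with values $\pm1$ as follows. All but one of the functions at $v$ are Rademacher functions, and the last is their product. No Rademacher function is chosen twice, whether at the same vertex or at different ones. In particular, $\chi_{v,e}=1$ if $v$ is pendant. For $B\subseteq E$ and $i\in[d]$, we then have:

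$(\ast)$ The product $\prod_{e\in B}\chi_{e_i,e}$ is identically one if $B$ is a union of stars of vertices of direction $i$, and it has mean zero otherwise.

Let $\nu$ be a large power of two. For one cell $e$ in the star of $v$, put $\varphi_{v,e}(u)=f_v(u)\chi_{v,e}(\nu u)$. For the other cells in the star, put $\varphi_{v,e}(u)=\chi_{v,e}(\nu u)$. All these functions have mean zero. For pendant $v$ this holds because $\int f_v=0$. For other $v$ it holds because $\chi_{v,e}$ has mean zero and $f_v$ is constant on the grid intervals of length $1/\nu$. Therefore
$$U_e=f_e\otimes\varphi_{e_1,e}\otimes\dots\otimes\varphi_{e_d,e}\in\mathcal U\qquad\text{for every }e\in E.$$

The polynomial $t(X,\sum_e\varepsilon_eU_e)$ in the variables $\varepsilon_e$ vanishes identically. Its coefficient at $\prod_e\varepsilon_e$ gives

$$
\sum_{G'}\sum_{\beta}\int g_{G'}(u)\prod_{e\in E}U_e\bigl(u_{\beta(e)},u_{\beta(e)_1},\dots,u_{\beta(e)_d}\bigr)\,du=0, \tag{7}
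$$

where $G'$ ranges over the remaining skeletons and $\beta$ over the bijections from $E$ to the cells of $G'$.

For a vertex $w$ of $G'$ of direction $i$, let $B_w$ be the preimage of its star under $\beta$. The integrand in (7) is a bounded function independent of $\nu$, multiplied by the factors $\prod_{e\in B_w}\chi_{e_i,e}(\nu u_w)$ over all $w$. By $(\ast)$ and the Riemann–Lebesgue lemma for periodic functions, the integral tends to zero as $\nu\to\infty$ unless every $B_w$ is a union of stars of the same direction.

Consider a term in which every $B_w$ is such a union. In each direction, $G'$ then has at most as many non-isolated vertices as $G$. By the choice of $G$ these numbers are equal, so each non-empty $B_w$ is a single star. Since $G$ and $G'$ have the same type, $\beta$ extends to an isomorphism, and hence $G'=G$. By the invariance of $g_G$, the term equals the left-hand side of (6). The identity map gives at least one such term, so letting $\nu\to\infty$ in (7) proves (6). ∎

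From now on, put $N=N_k$ and number the generators so that $D_1,\dots,D_N$ are the admissible ones.

**Lemma 11.** *For some $q$, the polynomials $U\mapsto t(D_j,1+U)$, $j\in[N]$, on $\mathcal U_q$ are algebraically independent.*

*Proof.* Let $\mathfrak p_q$ be the ideal of polynomial relations among these functions on $\mathcal U_q$. The ideals $\mathfrak p_q$ form a descending chain of prime ideals in a polynomial ring in $N$ variables, so the chain stabilizes. It suffices to show that their intersection is zero.

Suppose that it contains a non-zero polynomial $\Psi$. Give the $j$-th variable a weight equal to the number $m_j$ of cells of $D_j$, and let $\Psi_0$ be the part of $\Psi$ of highest weight. As a polynomial in a scalar $\alpha$, the density $t(D_j,1+\alpha U)$ equals $\alpha^{m_j}t(D_j,U)$ plus terms of lower degree. Hence
$$\Psi_0\bigl(t(D_1,U),\dots,t(D_N,U)\bigr)=0\qquad\text{for all }U\in\mathcal U.$$

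Multiply each monomial of $\Psi_0(D_1,\dots,D_N)$ by a monomial in $\rho_1,\dots,\rho_d,\zeta$ so that all of them have the same type. The resulting element $X$ satisfies $t(X,U)=0$ for all $U\in\mathcal U$, so $X\in\mathcal I$ by Lemma 10. But $X$ is a non-trivial combination of distinct monomials in the free generators of $\mathcal A$. This contradicts Lemma 5. ∎

We can now prove the main result.

*Proof of Theorem 1.* We first show that every admissible diagram $D$ satisfies $D\approx\Psi(D_1,\dots,D_N)$ for some polynomial $\Psi$. We use induction on the number of cells. By Lemma 5, $D$ is the sum of a polynomial in the generators and an element of $\mathcal I$, both of the same type as $D$. Admissibility is preserved when coordinates of $(r,c)$ decrease, so only admissible generators occur. The factors $\rho_i$ and $\zeta$ can be dropped by (4). By Lemma 3, the element of $\mathcal I$ is equivalent to a combination of admissible diagrams with fewer cells, and it is zero if $D$ has no cells. This completes the induction.

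By Lemma 4, there is a linear map $\lambda$ that sends $(p(A,L))_A$ to $(t(D_j,L))_{j\in[N]}$ up to $O(1/n)$. Applying the previous paragraph and (4) to the diagrams $D_A$ gives a polynomial map $\Phi$ in the opposite direction, with the same error. Passing to limits shows that $\Phi\circ\lambda$ is the identity on $\mathcal F_k$.

Take $q$ from Lemma 11, and consider the polynomial map $\Theta:\mathcal U_q\to\mathbb R^N$ given by $\Theta(U)=(t(D_j,1+U))_{j\in[N]}$. By the Jacobian criterion for algebraic independence, the gradients of its coordinates are linearly independent outside a proper algebraic subset of $\mathcal U_q$. In particular, they are independent at points $U_0$ arbitrarily close to zero. By the Implicit Function Theorem, the image of every neighbourhood of such a point contains an open ball. Lemma 9 shows that $\Theta(U)\in\lambda(\mathcal F_k)$ for all small $U$. Finally, $\Theta(0)$ is the image of the quasirandom point. ∎

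*Proof of Corollary 2.* For a), the series $(1-x)(1-y)(1-z)H$ counts the monomials in $D_1,D_2,\dots$. Let $h_{r,s}=h_{s,r}$ be its coefficient at $x^ry^s$, let $w=1/(1-z)$, and let $\delta_s$ be the number of derangements of $s$ elements. Expanding (2) gives $h_{0,s}=0$ for $s\ge1$, $h_{1,1}=0$, and

$$
\begin{aligned}
h_{1,s}&=\delta_sw^s-w+1\qquad(s\ge2),\\
h_{2,2}&=24w^4-18w^3+9w^2-3w+1=13+57z+\cdots,\\
h_{2,3}&=720w^6-240w^5+36w^4-10w^3+8w^2-4w+2=512+\cdots.
\end{aligned}
$$

Thus each $D_j$ has a vertex in both directions and at least three vertices in total. If $k_1=1$ or $|k|\le5$, no product of two of them is admissible. In these cases $N_k$ is the sum of the admissible non-constant coefficients of the series. Since $h_{1,2}=1+z+2z^2+\cdots$ and $h_{1,3}=2+5z+\cdots$, we get
$$N_{(2,2)}=13+2+2=17,\qquad N_{(2,3)}=512+70+7+4+4=597,$$
and
$$N_{(1,\ell)}=\sum_{s=2}^{\ell}\Bigl(\delta_s\binom\ell s-(\ell-s)\Bigr)=\ell!-1-\binom{\ell-1}2.$$

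For b), the upper bound holds because the densities sum to one. Call a set $E\subseteq[k_1]\times\dots\times[k_d]$ *good* if its skeleton, taken without markers, is connected and has no isolated or pendant vertices. For such a skeleton $T=E$, and the automorphism group acts freely on the orderings of the vertices. By Lemma 7, these skeletons contribute a space of dimension $\sum_{E\text{ good}}\delta_{|E|}$ to (5). Since $\mathcal A_+^2$ is supported on disconnected skeletons, $N_k$ is at least this sum.

The sum counts the permutations of the $K$ cells whose non-fixed points form a good set. Every vertex lies in at least $\mu$ cells, and any two vertices of the same direction are joined by at least $\mu$ disjoint pairs of intersecting cells. Hence deleting at most $\mu-2$ cells leaves a good set. A random permutation has at least $\mu-1$ fixed points with probability at most $1/(\mu-1)!$, which gives the lower bound. ∎

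## References

[1] J. Borga and R. Penaguiao, The feasible region for consecutive patterns of permutations is a cycle polytope, *Algebr. Comb.* 3 (2020).

[2] P. Cartier, A primer of Hopf algebras, in *Frontiers in Number Theory, Physics, and Geometry II*, Springer, 2007.

[3] J. W. Cooper, D. Král', A. Lamaison and S. Mohr, Quasirandom Latin squares, *Random Structures Algorithms* 61 (2022); arXiv:2011.07572.

[4] P. Erdős, L. Lovász and J. Spencer, Strong independence of graphcopy functions, in *Graph Theory and Related Topics*, Academic Press, 1979, 165–172.

[5] F. Garbe, R. Hancock, J. Hladký and M. Sharifzadeh, Limits of Latin squares, *Discrete Analysis* 2023:8.

[6] F. Garbe, D. Král', A. Malekshahian and R. Penaguiao, The dimension of the feasible region of pattern densities, arXiv:2309.10203.

[7] R. Glebov, C. Hoppen, T. Klimošová, Y. Kohayakawa, D. Král' and H. Liu, Densities in large permutations and parameter testing, *European J. Combin.* 60 (2017).

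[8] W. Hoeffding, A class of statistics with asymptotically normal distribution, *Ann. Math. Statist.* 19 (1948).

[9] D. Král', A. Lamaison, M. Prorok and X. Shu, The dimension of the region of feasible tournament profiles, arXiv:2310.19482.

[10] M. Kurečka, Lower bound on the size of a quasirandom forcing set of permutations, *Combin. Probab. Comput.* 31 (2022); arXiv:2011.09434.

[11] N. Linial and Z. Luria, An upper bound on the number of high-dimensional permutations, *Combinatorica* 34 (2014).

[12] J. W. Milnor and J. C. Moore, On the structure of Hopf algebras, *Ann. of Math.* 81 (1965).

[13] R. Penaguiao, Pattern Hopf algebras, *Ann. Comb.* 26 (2022).

[14] A. A. Razborov, Flag algebras, *J. Symbolic Logic* 72 (2007).

[15] V. Reiner and P. Webb, The combinatorics of the bar resolution in group cohomology, *J. Pure Appl. Algebra* 190 (2004).

[16] Y. Vargas, Hopf algebra of permutation pattern functions, *Proceedings of FPSAC 2014*.
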